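\documentclass[12pt,oneside]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\newcommand{\fp}{\mathbb F_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fq}{\mathfrak q}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Cohen--Macaulay group cohomology and Swan's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Swan expressed the mod-$p$ cohomology of a finite group with abelian Sylow $p$-subgroups as a ring of invariants. We prove converses for $p\geq5$ and arbitrary finite groups. If the cohomology ring is a complete intersection, or is Cohen--Macaulay and detected on abelian subgroups, then all maximal elementary abelian $p$-subgroups are conjugate, their Weyl group contains no transvection, and the cohomology is the ring of Weyl group invariants in the cohomology of the centralizer. For general Cohen--Macaulay cohomology we reduce the same conclusion to a question about $p$-groups. For every odd prime we classify the $p$-groups whose cohomology is a complete intersection.
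\end{abstract}

\maketitle

\section{Introduction}

A basic problem in the cohomology of groups is to decide which finite groups have Cohen--Macaulay cohomology. Let $G$ be a finite group of $p$-rank $r\geq1$ and write $H^*(G)=H^*(G;\fp)$. The Krull dimension of this ring is $r$ \cite{qu}, and its depth is at least the rank of the centre of a Sylow $p$-subgroup \cite{du}. So $H^*(G)$ is Cohen--Macaulay if the Sylow subgroups are \emph{$p$-central}, that is, if their elements of order $p$ are central.

Notbohm \cite[Theorem 5.1]{no} showed that the depth of $H^*(G)$ is the minimum of the depths of the rings $H^*(C_G(U))$, where $U$ runs through the non-trivial elementary abelian $p$-subgroups. This makes the problem inductive. But the induction ends at groups with a central subgroup of order $p$, and for these the formula gives no information. We analyse the last non-trivial stage of the induction, the centralizers of subgroups of rank $r-1$, and draw global conclusions from it.

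For a maximal elementary abelian $p$-subgroup $E$ put $W=N_G(E)/C_G(E)$. We say that $G$ \emph{satisfies Swan's formula} if
\begin{itemize}
\item[(S1)] every maximal elementary abelian $p$-subgroup is conjugate to $E$;
\item[(S2)] no element of $W$ acts on $E$ as a transvection;
\item[(S3)] restriction is an isomorphism $H^*(G)\cong H^*(C_G(E))^W$.
\end{itemize}
For odd $p$ this holds if the Sylow subgroups are abelian \cite{sw} or $p$-central \cite{hp}. For $p\geq 5$ it also holds for $\operatorname{GL}_n(\mathbb F_q)$ with $q\equiv1 \bmod p$ \cite{qugl}, where $p$ may divide $|W|$. We show that, for $p\geq5$, this form of the answer is forced by properties of the ring.

\begin{exa}[detection on abelian subgroups]
Suppose that $p\geq5$ and that $H^*(G)$ is Cohen--Macaulay and detected on abelian $p$-subgroups. We will show that $G$ satisfies Swan's formula, so that
$$H^*(G)\cong H^*(T)^W$$
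for an abelian $p$-subgroup $T$ (Theorem \ref{mainab}). In particular a $p$-group with such cohomology is abelian.
\end{exa}

\begin{exa}[complete intersections]
For every odd $p$, we will show that the cohomology of a $p$-group is a complete intersection if and only if the group is powerful and has the $\Omega$-extension property (Theorem \ref{cip}). The ring is then free graded commutative. For $p\geq5$, every finite group whose cohomology is a complete intersection satisfies Swan's formula. If its cohomology is free graded commutative, then $W$ is generated by reflections (Theorem \ref{mainci}).
\end{exa}

\begin{exa}[the general case]
Suppose only that $p\geq5$ and that $H^*(G)$ is Cohen--Macaulay. Then Swan's formula holds unless some subgroup $U$ of rank $r-1$ has a $p$-nilpotent centralizer whose Sylow subgroup $S$ satisfies $|\Omega_1(S):U|\geq p^3$ (Theorem \ref{main}). This reduces the question for all finite groups to the question whether a $p$-group with Cohen--Macaulay cohomology must be $p$-central. We expect that it must, but we have \emph{not} proved this in general. The two previous examples are the cases in which we can exclude the exception.
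\end{exa}

The bound $p\geq5$ is needed. The dihedral group of order $8$, and the extraspecial group of order $27$ and exponent $3$, have Cohen--Macaulay cohomology detected on abelian subgroups \cite{mt,mi}, and both violate (S1).

The closest earlier results that we know concern special classes of $p$-groups. Minh \cite{mi} proved that the group of order $27$ above is the only extraspecial group of odd order with Cohen--Macaulay cohomology. Adem and Karagueuzian \cite{ak} proved that a group with Cohen--Macaulay cohomology has non-zero essential classes exactly if it is a $p$-central $p$-group. Weigel \cite{we} and Browder--Pakianathan \cite{bp} computed the cohomology of the groups which appear in Theorem \ref{cip}; see also \cite[\S3]{sy}. The degree three class of Section \ref{heis} extends a class of the extraspecial group of order $p^3$, whose cohomology was computed by Leary \cite{le}. Our group theory is in the spirit of \cite{gw}.

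The key lemma, which describes the Sylow subgroups of centralizers of corank one, is proved in Section \ref{keysec}. Section \ref{loc} passes from these centralizers to $G$, and Section \ref{heis} treats the general case. The applications follow in Section \ref{abelian} (abelian subgroups) and Section \ref{ci} (complete intersections).

\section{The key lemma}\label{keysec}

Throughout, $p$ is odd. We use the following facts about a finite $p$-group $K$.
\begin{itemize}
\item[(a)] If $K$ has class less than $p$, its elements of order at most $p$ form a subgroup \cite[III.10]{hu}.
\item[(b)] If $K$ is $p$-central, so is $K/\Omega_1(K)$ \cite{bu}. It follows that $x\mapsto x^p$ is an injective homomorphism $\Omega_1(K/\Omega_1(K))\to\Omega_1(K)$.
\item[(c)] A $p'$-automorphism of $K$ which is trivial on $\Omega_1(K)$ is trivial \cite[IV.5.12]{hu}.
\item[(d)] If $E$ is maximal among the normal elementary abelian subgroups of $K$, then $\Omega_1(C_K(E))=E$ \cite[III.12.1]{hu}.
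\end{itemize}
Also, a finite group whose elements of order $p$ are central is $p$-nilpotent \cite[IV.5.5]{hu}.

For the rest of this section $p\geq5$, and $S$ is a $p$-group of rank $r$ such that $C=\Omega_1(Z(S))$ has rank $r-1$. Put $\Omega=\Omega_1(S)$ and $|\Omega:C|=p^m$. By (d) there is a normal elementary abelian subgroup $E>C$ of rank $r$. Put $K=C_S(E)$, so that $\Omega_1(K)=E$. Choose $e\in E\setminus C$. Then
$$w:S\to C,\qquad w(g)=[e,g],$$
is a homomorphism with kernel $K$.

\begin{lem}\label{key}
The group $\Omega$ has exponent $p$, and $[\Omega,S]\leq E$. Two elements of $\Omega$ which commute generate a cyclic subgroup modulo $C$. Moreover, one of the following holds.
\begin{itemize}
\item[(I)] $[\Omega,S]\leq C$.
\item[(II)] $m=2$.
\item[(III)] $m=3$, $S=K\Omega$, $[\Omega,K]\leq C$ and $[\Omega,\Omega]C=E$. In this case $C_S(z)=\gen z C_K(z)$ for all $z\in\Omega\setminus E$.
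\end{itemize}
\end{lem}

\begin{proof}
We first prove a statement about an arbitrary $p$-central $p$-group $X$: if $\sigma$ is an automorphism with $\sigma^p=1$ and $[\Omega_1(X),\sigma,\sigma]=1$, then $[X,\sigma]\leq\Omega_1(X)$.

Write $X_1=\Omega_1(X)$ and $X_2/X_1=\Omega_1(X/X_1)$. By (b) the hypotheses pass to $X/X_1$, so $[X,\sigma]\leq X_2$ by induction. The group $Y=X_2\rtimes\gen\sigma$ has the central series
$$Y\geq[X_2,\sigma]X_1\geq X_1\geq[X_1,\sigma]\geq1,$$
so its class is at most $4<p$. For $g\in X$, both $\sigma$ and $\sigma^g=\sigma[\sigma,g]$ are elements of $Y$ of order at most $p$. By (a), $[\sigma,g]$ has order at most $p$, and hence lies in $X_1$.

Now let $\sigma\in S$ have order $p$. The statement just proved gives $[K,\sigma]\leq E$. For $g\in S$ we have $\sigma^g=\sigma k$ with $k\in K$, because $S/K$ is abelian. The group $\gen{\sigma,k}E$ has class at most $3$. By (a), $k^p=1$, so $k\in E$. Hence $[\Omega,S]\leq E$. Thus $\Omega$ has class at most $3$, and exponent $p$ by (a). The assertion on commuting elements holds because $S$ has rank $r$. Note that $\Omega\cap K=E$, so $w$ is injective on $\Omega/E$.

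Define a bimultiplicative map $\epsilon:\Omega/E\times S\to\fp$ by $[x,g]\equiv e^{\epsilon(x,g)}\bmod C$. Writing $C$ additively, the Hall--Witt identity gives
$$\epsilon(x,y)\,w(g)+\epsilon(y,g)\,w(x)-\epsilon(x,g)\,w(y)=0\qquad(x,y\in\Omega,\ g\in S).$$
Suppose that (I) and (II) fail. Then $\epsilon\neq0$ and $\Omega/E$ has rank at least $2$. Choose $x\in\Omega$ with $\epsilon(x,-)\neq0$, and $y\in\Omega$ independent of $x$ modulo $E$. Since $w(x)$ and $w(y)$ are independent, the identity shows that $\epsilon(x,y)\neq0$. It then shows that $w(S)=\gen{w(x),w(y)}$ and that $\epsilon(x,g)=\epsilon(y,g)=0$ for $g\in K$. So $\epsilon$ is a non-degenerate alternating form on $S/K\cong\Omega/E\cong\fp^2$, and (III) follows.
\end{proof}

\begin{prop}\label{fusion}
Let $L$ be a finite group with Sylow subgroup $S$, and suppose that $C\leq Z(L)$. Then $N_L(S)$ controls fusion in $S$.
\end{prop}

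\begin{proof}
By Alperin's fusion theorem \cite[I.3.5]{ako}, it suffices to exclude a subgroup $R<S$ with the following property: the group $N=N_L(R)/O_{p'}(C_L(R))$ satisfies $O_p(N)=R$ and $C_N(R)\leq R$, and has Sylow subgroup $N_S(R)>R$. Such an $R$ contains $C$. Put $R_0=\Omega_1(R)=R\cap\Omega$.

Consider any chain of normal subgroups of $N$ from $C$ to $R_0$. The elements of $N$ which act trivially on all its factors form a normal subgroup. By (c) this is a $p$-group, so it lies in $R$ and does not contain $N_S(R)$. Hence $N_S(R)$ acts non-trivially on $R_0/C$. By Lemma \ref{key} this gives $E<R_0$, and the same argument shows that $E$ is not normal in $N$. In case (III) it follows that $R_0\neq\Omega$. So in all cases $R_0/C\cong\fp^2$.

The group $N$ preserves the commutator form on $R_0/C$, which is non-zero. Its image in $\SL_2(p)$ contains a transvection and does not preserve the fixed line $E/C$ of that transvection. So the image is $\SL_2(p)$, and the kernel is $R$.

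Let $t\in N$ be an involution over $-1$. Then $N=R\,C_N(t)$ and $\Omega_1(C_R(t))=C$. By (c), the group $Y=O^p(C_N(t))$ centralizes $C_R(t)$. Thus $Y$ is a perfect central extension of $\SL_2(p)$ by a $p$-group. As $\SL_2(p)$ has cyclic Sylow $p$-subgroups, $Y\cong\SL_2(p)$.

Take $\tau\in Y$ of order $p$. It fixes a non-trivial coset of $C$ in $R_0$. This coset contains exactly one element $x$ inverted by $t$, so $\tau$ fixes $x$. Then $\gen{C,x,\tau}$ is elementary abelian of rank $r+1$, a contradiction.
\end{proof}

\section{Depth and localization}\label{loc}

Write $H_G=H^*(G)\otimes\overline{\mathbb F}_p$, and let $V_G$ be its maximal ideal spectrum. For $U$ elementary abelian, call $\xi\in V_U=U\otimes\overline{\mathbb F}_p$ \emph{generic} if it lies in no $V_{U'}$ with $U'<U$. By Quillen \cite{qu}, the points of $V_G$ correspond to the conjugacy classes of pairs $(U,\xi)$ with $\xi$ generic. Let $\widehat H_{G,\xi}$ be the completion at such a point, regarded as a $\Z/2$-graded ring.

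The next lemma is a form of Quillen's localization theorem. The $T$-functor arguments of \cite{dw,no} serve the same purpose.

\begin{lem}\label{slice}
Let $\xi\in V_U$ be generic and put $L=C_G(U)$. Restriction induces an isomorphism $\widehat H_{G,\xi}\cong\widehat H_{L,\xi}$. Moreover $\widehat H_{L,\xi}\cong\widehat H_{L,0}$.
\end{lem}

\begin{proof}
Complete the cohomology of all subgroups of $G$, as $H_G$-modules, at $\xi$. Each becomes a product of local rings. Let $\varepsilon$ be the idempotent of the factor $\widehat H_{L,\xi}$, and let $x\in\widehat H_{L,\xi}$.

In the double coset formula for $\varepsilon\cdot\res\tr_L^G(x)$, the term of $g$ vanishes unless some point of $V_{L\cap{}^gL}$ lies over both $\xi\in V_L$ and $g\xi\in V_{{}^gL}$. Since $U$ is central in $L$, this forces $(U,\xi)=({}^gU,g\xi)$. As $\xi$ is generic, $g\in L$. Therefore $\varepsilon\cdot\res\tr(x)=x$.

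So restriction is surjective, and $\tr(\varepsilon)$ is a unit. If $\varepsilon\cdot\res(y)=0$, then $y\tr(\varepsilon)=0$ and hence $y=0$.

For the second claim, compose the coaction $H_L\to H_U\otimes H_L$ with evaluation at $\xi$. The result is an automorphism of $H_L$, whose inverse is given by $-\xi$. Its composite with the augmentation is evaluation at $\xi$.
\end{proof}

Suppose that $H^*(G)$ is Cohen--Macaulay. Then all maximal elementary abelian $p$-subgroups have rank $r$ \cite{qu}, and $H^*(G)$ is detected on their centralizers \cite{ca}. By Notbohm's theorem, $H^*(C_G(U))$ is Cohen--Macaulay of dimension $r$ for every elementary abelian $p$-subgroup $U$.

\begin{prop}\label{glue}
Suppose that $H^*(G)$ is Cohen--Macaulay, and that $C_G(U)$ has $p$-central Sylow subgroups for every elementary abelian $p$-subgroup $U$ of rank $r-1$. Then $G$ satisfies Swan's formula.
\end{prop}

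\begin{proof}
Let $U$ have rank at least $r-1$, let $S$ be a Sylow subgroup of $L=C_G(U)$, and put $E=\Omega_1(S)$. Then $S$ is $p$-central, and the maximal elementary abelian subgroups of $L$ are the conjugates of $E$. The normalizer of a $p$-central Sylow subgroup controls fusion \cite{hp}. Hence
$$H^*(L)=H^*(C_G(E))^{W_U},$$
where $W_U=N_L(E)/C_L(E)$ has order prime to $p$. This excludes transvections with axis $U$, and proves (S2).

Now consider the restriction map
$$H_G\longrightarrow H'=\prod_{[E]}\bigl(H_{C_G(E)}\bigr)^{N_G(E)},$$
with one factor for each class of maximal elementary abelian subgroups. Let $\xi\in V_U$ be generic. The completion of $H'$ at $\xi$ has one factor $(\widehat H_{C_G(E),\xi})^{W_U}$ for each $L$-conjugacy class of subgroups $E\geq U$ of rank $r$. So it equals $\widehat H_{L,\xi}$, and by Lemma \ref{slice} the map is an isomorphism at $\xi$.

Its kernel and cokernel therefore have dimension at most $r-2$. Since $H_G$ is free over a polynomial subalgebra on $r$ parameters, the kernel is zero and the cokernel splits off from $H'$ over that subalgebra. But $H'$ lies in a sum of Cohen--Macaulay modules of dimension $r$, so the cokernel is zero. Comparing degree zero gives (S1), and (S3) follows.
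\end{proof}

\section{Depth and the Heisenberg group}\label{heis}

Let $p\geq5$. Let $P=\fp^2\times\fp$ be the group with product
$$(v,s)(v',s')=(v+v',\,s+s'+\det(v,v')),$$
and let $Z$ be its centre. Put $\widetilde P=P\rtimes\SL_2(p)$. Then $\widetilde P/Z$ is the group of automorphisms of $P$ which are trivial on $Z$.

Let $\tau\in\SL_2(p)$ be a transvection. The Sylow subgroup $Q_0=P\rtimes\gen\tau$ has class $3$ and exponent $p$. Its subgroup $K_0=C_P(\tau)\times\gen\tau$ is elementary abelian of index $p$. Call an abelian subgroup of $Q_0$ \emph{admissible} if it lies in $P$ or in $K_0$, or if $p\geq7$.

The same product formula defines a group $\Z^2\times\Z$, which is the fundamental group of a closed oriented aspherical $3$-manifold $M$. Let $[M]\in H_3(P)$ be the image of the fundamental class. Since $\SL_2(\Z)$ preserves the orientation and maps onto $\SL_2(p)$, the class $[M]$ is fixed by $\widetilde P$.

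\begin{lem}\label{three}
There is a class $t\in H^3(Q_0)$ which vanishes on all admissible subgroups and satisfies $\gen{t,[M]}\neq0$.
\end{lem}

\begin{proof}
Choose $\gamma\in H^1(K_0)$ non-zero on $Z$, and put $t_0=\tr_{K_0}^{Q_0}(\gamma\cdot\beta\gamma)$. On an abelian subgroup not contained in $K_0$, this restricts to a transfer from a proper subgroup of an elementary abelian group, which is zero.

On $K_0$ it restricts to $\sum_{i\in\fp}\sigma^i(\gamma\cdot\beta\gamma)$, where $\sigma\in P\setminus K_0$. We have
$$\sigma^i\gamma=\gamma+i\gamma_1+\tbinom i2\gamma_2,\qquad\gamma_j=(\sigma-1)^j\gamma,$$
and $\gamma_2$ is the restriction of a character $\delta$ of $Q_0/P$. The summand is a polynomial of degree at most $4$ in $i$. So the sum vanishes for $p\geq7$, and we put $t=t_0$. For $p=5$ the sum is a multiple of $\gamma_2\cdot\beta\gamma_2$, and we obtain $t$ by subtracting the same multiple of $\delta\cdot\beta\delta$.

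Finally $\gen{t,[M]}=\gen{\gamma\cdot\beta\gamma,[M']}$, where $M'$ is the $p$-fold cover of $M$ defined by $K_0\cap P$. This is a circle bundle over a torus with Euler number $\pm2p$. So $H_1(M';\Z)\cong\Z^2\oplus\Z/2p$, and $\gamma$ is non-zero on the torsion subgroup. The value is non-zero because the linking form is non-degenerate.
\end{proof}

We return to the notation of Section \ref{keysec}. Let $A$ be a $p'$-group which acts on $S$ and centralizes $C$. Define
$$\mathcal T(S)=\ker\Bigl(H^*(S)\longrightarrow\prod_{z\in\Omega\setminus C}H^*(C_S(z))\Bigr).$$

Suppose that $R$ is normal in $S\rtimes A$, with $C\leq R\leq\Omega$ and $|R:C|=p^2$. Write $R=\gen{x,y}C$. Then $1\neq[x,y]\in C$. Choose $\lambda:C\to\fp$ non-zero on $[x,y]$. Then $R/\ker\lambda\cong P$, and conjugation defines a homomorphism
$$\rho:S\rtimes A\longrightarrow\widetilde P/Z.$$
We choose the isomorphism with $P$ so that $\rho(S)\leq Q_0/Z$.

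\begin{lem}\label{dich}
If the preimage of $\rho(C_S(z))$ in $Q_0$ is admissible for every $z\in\Omega\setminus C$, then $\mathcal T(S)^A\neq0$.
\end{lem}

\begin{proof}
Let $\alpha\in H^2(\widetilde P/Z)$ be the class of the extension $\widetilde P$. Admissible subgroups are elementary abelian, so $\rho^*\alpha\in\mathcal T(S)^A$. If this class is non-zero, we are done.

Otherwise $\rho$ lifts to $\tilde\rho:S\rtimes A\to\widetilde P$. Then $t'=(\tilde\rho|_S)^*t$ lies in $\mathcal T(S)$. The group $\gen{x,y}$ has order $p^3$ and is mapped isomorphically onto $P$, so $[M]$ lifts to a class $\nu\in H_3(S)$. As $\widetilde P$ fixes $[M]$, every $A$-translate of $t'$ takes the value $\gen{t,[M]}$ on $\nu$. The average of $t'$ over $A$ is therefore a non-zero element of $\mathcal T(S)^A$.
\end{proof}

\begin{prop}\label{local}
If $\mathcal T(S)^A=0$, then $m\geq3$ and $A$ acts trivially on $S$.
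\end{prop}

\begin{proof}
We may assume that $A$ acts faithfully on $S$, and hence, by (c), on $\Omega/C$. Whenever $E$ is $A$-invariant, let $\chi$ be the character of $A$ on $E/C$. The homomorphism $w$ shows that $A$ then acts on $S/K$ by the scalar $\chi^{-1}$.

\emph{The case $m=1$.} Here $\Omega=E$ and $\chi$ embeds $A$ in $\fp^\times$. Let $X$ be a minimal $A$-invariant subgroup of $S$ not contained in $K$. Since $X/\Phi(X)$ is a sum of $A$-invariant lines, $X=\gen g$ is cyclic. So $A$ acts on $\Omega_1(X)$ by $\chi^{-1}$. But $\Omega_1(X)\leq C_E(g)=C$, and therefore $A=1$. Any non-zero character of $S/K$ now lies in $\mathcal T(S)^A$, a contradiction.

\emph{The case $m=2$.} Take $R=\Omega$. The preimage of $\rho(C_S(z))$ lies in the centralizer in $Q_0$ of a non-central element of $P$. Such a centralizer is $K_0$ or an abelian subgroup of $P$. Lemma \ref{dich} gives a contradiction.

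So $m\geq3$. Suppose that $A\neq1$.

\emph{Case} (I). Put $V=\Omega/C$. The Frattini subgroup $\Phi(S)$ centralizes $\Omega$, so $\Phi(S)C\cap\Omega=C$. Choose an $A$-invariant subgroup $J\geq\Phi(S)C$ with $S=J\Omega$ and $J\cap\Omega=C$. Then $\Omega_1(J)=C$, so $A$ centralizes $J$ by (c).

The commutator pairing $S\times V\to C$ is $A$-invariant. Hence both $J$ and $V^A$ commute with $[V,A]\neq0$. Lemma \ref{key} forces $V^A=0$. So $J$ centralizes $\Omega$, and $C_S(z)=J\gen z$ for $z\in\Omega\setminus C$.

We claim that every simple submodule $Y\leq V$ has dimension $d\leq2$. Suppose that $d\geq3$, and consider the forms $\lambda([-,-])$ on $Y$, for $\lambda\in\Hom(C,\fp)$. For $0\neq v\in Y$ the map $[v,-]$ on $Y$ has kernel $\gen v$, so these forms make up a space of dimension at least $d-1$. They are invariant, so each non-zero one is non-degenerate. Thus $d$ is even and the Pfaffian has no non-trivial zero on this space. Its degree is $d/2<d-1$, which contradicts the Chevalley--Warning theorem.

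Hence $V$ has a submodule $R/C$ of dimension $2$. Then $\rho(S)=P/Z$, and each $\rho(C_S(z))$ is cyclic. Lemma \ref{dich} gives a contradiction.

\emph{Case} (III). The subgroup $E$ is $A$-invariant, and $\chi\neq1$. Since $[\Omega,\Omega]C=E$, we have $\chi^{-2}=\chi$. So $3$ divides $p-1$, and $p\geq7$.

Choose $\sigma\in\Omega\setminus E$. The homomorphism $[-,\sigma]:K\to C$ kills $\Phi(K)C$ but not $e$. So there is an $A$-invariant $J\geq\Phi(K)C$ with $K=JE$ and $J\cap E=C$. As before, $A$ centralizes $J$. The invariant pairing $J\times\Omega/E\to C$ is then trivial, and $C_S(z)=J\gen z$ for all $z\in\Omega\setminus C$. For $R=\gen\sigma E$, each $\rho(C_S(z))$ is cyclic, so its preimage is admissible. Lemma \ref{dich} again gives a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $p\geq5$, and let $G$ be a finite group of $p$-rank $r\geq1$ with Cohen--Macaulay cohomology. Let $U$ be an elementary abelian $p$-subgroup of rank $r-1$, and let $S$ be a Sylow subgroup of $C_G(U)$. Then one of the following holds.
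\begin{itemize}
\item[(i)] $S$ is $p$-central.
\item[(ii)] $C_G(U)$ is $p$-nilpotent, $U=\Omega_1(Z(S))$, $|\Omega_1(S):U|\geq p^3$ and $\mathcal T(S)=0$.
\end{itemize}
If {\rm(i)} holds for every $U$, then $G$ satisfies Swan's formula.
\end{thm}

\begin{proof}
The group $L=C_G(U)$ has rank $r$ and Cohen--Macaulay cohomology. If $S$ is not $p$-central, then $\Omega_1(Z(S))=U$, and Section \ref{keysec} applies with $C=U$. Write $N_L(S)=S\rtimes A$. By Proposition \ref{fusion}, $H^*(L)=H^*(S)^A$.

The centralizer in $L$ of an elementary abelian subgroup of rank $r$ has a Sylow subgroup which is conjugate into some $C_S(z)$ with $z\in\Omega\setminus C$. These centralizers detect $H^*(L)$, so $\mathcal T(S)^A=0$. By Proposition \ref{local}, $m\geq3$ and $A$ centralizes $S$. So $S$ controls its own fusion in $L$, and $L$ is $p$-nilpotent by Frobenius' theorem. The last statement is Proposition \ref{glue}.
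\end{proof}

\begin{cor}
Let $p\geq5$. The following statements are equivalent.
\begin{itemize}
\item[(i)] Every finite group with Cohen--Macaulay cohomology satisfies Swan's formula.
\item[(ii)] Every finite $p$-group with Cohen--Macaulay cohomology is $p$-central.
\end{itemize}
\end{cor}

\begin{proof}
For a $p$-group, (S3) in degree one gives $C_G(E)=G$. Conversely, in case (ii) of Theorem \ref{main} the ring $H^*(S)=H^*(C_G(U))$ is Cohen--Macaulay and $S$ is not $p$-central.
\end{proof}

\section{Depth and abelian subgroups}\label{abelian}

\begin{thm}\label{mainab}
Let $p\geq5$, and suppose that $H^*(G)$ is Cohen--Macaulay and detected on abelian $p$-subgroups. Then $G$ satisfies Swan's formula, a Sylow subgroup $T$ of $C_G(E)$ is abelian, and $H^*(G)\cong H^*(T)^W$.
\end{thm}

The proof uses an essential class which comes from the top class of a nilpotent lattice. We use the Lazard correspondence \cite{la} between groups and Lie rings of class less than $p$.

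Let $\mathfrak L$ be a Lie algebra over $\Z_p$ which is free on $x_1,\dots,x_n$. Suppose that each $x_i$ has a \emph{level} $1$, $2$ or $3$, and that the bracket of elements of levels $i$ and $j$ is a combination of basis elements of level at least $i+j$. Put $\Gamma=\exp\mathfrak L$ and $Q=\exp(\mathfrak L/p\mathfrak L)$.

\begin{lem}\label{top}
Let $p\geq5$. Suppose that at most two basis elements have level $3$, and that those of level at least $2$ span $[Q,Q]$. Then there is a class $t\in H^n(Q)$ which vanishes on all proper subgroups of $Q$ and has non-zero image in $H^n(\Gamma)$.
\end{lem}

\begin{proof}
Give $x_i$ the weight $w_i=1$, $2.1$ or $3.2$ according to its level, and give $p^ax_i$ the weight $p^aw_i$. This filters $\Gamma$, $Q$ and every subgroup $X\leq Q$. A commutator has weight greater than the sum of the weights of its entries.

By the theory of Jennings and Lazard \cite{la,pa}, the induced filtration of the (completed) group algebra has as associated graded ring the restricted enveloping algebra of the associated graded group. For $\Gamma$ this is $\fp[t_1,\dots,t_n]$, and for $Q$ it is the quotient by the elements $t_i^p$. For $X$ it is the corresponding truncated polynomial algebra on $\gr X\subseteq\gr Q$.

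Let $F_v$ be the complex of cochains which vanish on tensors of weight greater than $v$. This is an increasing exhaustive filtration of the (continuous) cochains, and the cohomology of its associated graded complex is $\operatorname{Ext}$ over the associated graded algebra. For $Q$ we obtain
$$\Lambda(\theta_1,\dots,\theta_n)\otimes\fp[y_1,\dots,y_n],$$
where $\theta_i$ has degree $1$ and weight $w_i$, and $y_i$ has degree $2$ and weight $pw_i$. The description for $X$ is analogous. For $\Gamma$ we obtain the exterior factor alone.

Define the \emph{slope} of a class of degree $d$ and weight $v$ to be $v-pd/2$. Each $y_i$ has slope at least $0$. The $\theta_i$ of levels $1$ and $2$ have negative slope. The positive slopes of the $\theta_i$ add up to at most $1.4$. Put $v_0=\sum w_i$, and let $s=v_0-pn/2$ be the slope of $\theta_1\cdots\theta_n$. Every monomial for $Q$ has slope at least $s-1.4$.

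A monomial of degree $n+1$ and weight at most $v_0$ would have slope at most $s-p/2<s-1.4$. So there is none, and $\theta_1\cdots\theta_n$ lifts to a cocycle $t\in F_{v_0}$.

If $X$ is proper, then $X[Q,Q]\neq Q$, so $\gr X$ has fewer generators of weight $1$ than $\gr Q$. Every monomial for $X$ thus has slope at least $s-1.4+(p/2-1)>s$. Hence $H^n(F_{v_0})=0$ for $X$, and $t$ vanishes on $X$.

For $\Gamma$, the only monomial of degree $n$ is $\theta_1\cdots\theta_n$. So the image of $t$ spans $H^n(\Gamma)$. This group is non-zero, since $\Gamma$ is an iterated extension of $n$ copies of $\Z_p$.
\end{proof}

\begin{prop}\label{abel}
In the situation of Section \ref{keysec}, suppose that $m\geq3$ and that $C_S(z)$ is abelian for all $z\in\Omega\setminus C$. Then $\mathcal T(S)\neq0$.
\end{prop}

\begin{proof}
Suppose that $\mathcal T(S)=0$. In degree one this says that the subgroups $C_S(z)$ generate $S$. Their intersection $C_S(\Omega)$ is therefore central.

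In case (I), $S/C_S(\Omega)$ embeds in $\Hom(\Omega/C,C)$. So $S$ has class $2$, $S^p$ is central, and $[S,S]\leq C$. In case (III), $K$ is abelian and $S=K\Omega$. So $[S,S]\leq E$, the class is $3$, and $S^p=K^p$ is central. In both cases let $\fs$ be the Lie ring of $S$ and put $\fq=\fs/p\fs$. Then $p\fs$ is central and $[\fs,\fs]$ has exponent $p$.

We claim that $[\fs,\fs]\cap p\fs=0$. Otherwise choose a linear form $\varphi$ on $[\fs,\fs]$ which is non-zero on this intersection. Then $(x,y)\mapsto\varphi([x,y])$ is a $2$-cocycle on $\fq$. It defines a central extension $\fq'$ which is an $\fp$-Lie algebra of class at most $3$. The group extension $\exp\fq'\to\exp\fq$ splits over the image of each abelian subgroup of $S$. Its class therefore pulls back to an element of $\mathcal T(S)=0$, and the projection lifts to a homomorphism $f:\fs\to\fq'$. On $[\fs,\fs]\cap p\fs$, the map $f$ agrees with $\varphi$. But $f(p\fs)=0$, a contradiction.

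So $[\fs,\fs]$ maps isomorphically onto $[\fq,\fq]$. We next construct $\mathfrak L$ as in Lemma \ref{top}, with a homomorphism $\mathfrak L\to\fs$ which induces $\mathfrak L/p\mathfrak L\cong\fq$.

In case (I), take a basis of $[\fs,\fs]$ in level $2$, and lifts of a basis of $\fq/[\fq,\fq]$ in level $1$. Lift the structure constants to $\Z_p$ antisymmetrically.

In case (III), choose $\sigma_1,\sigma_2\in\Omega$ which span $\Omega/E$, and give them level $1$. Give $e'=[\sigma_1,\sigma_2]$ level $2$, and give the independent elements $c_i=[e',\sigma_i]$ level $3$. Extend $c_1,c_2$ to a basis $\{c_l\}$ of $[\fs,\fs]\cap C$ by elements of level $2$. Complete all these to a basis of $\fq$ by elements $k_j\in K$ of level $1$. The only further brackets which can be non-zero are the $[k_j,\sigma_i]$, and they are combinations of the central elements $c_l$. Lift their coefficients to $\Z_p$. The Jacobi identity holds because $e'$ commutes with every $k_j$.

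In both cases the map $\mathfrak L\to\fs$ respects brackets, since $[\fs,\fs]$ has exponent $p$. We obtain homomorphisms $\Gamma\to S\to Q$. The group $Q$ is non-abelian, so the image of each $C_S(z)$ is a proper subgroup. The class $t$ of Lemma \ref{top} therefore pulls back to an element of $\mathcal T(S)$. It is non-zero, because it is non-zero on $\Gamma$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainab}]
Let $E$ be any maximal elementary abelian $p$-subgroup, and let $T$ be a Sylow subgroup of $C_G(E)$. As $C_G(E)$ is $p$-nilpotent, its cohomology is $H^*(T)$.

Complete the detecting map at a generic point $\xi\in V_E$. An abelian $p$-subgroup contributes only if it contains a conjugate of $E$, and then it is conjugate into $T$. By Lemma \ref{slice}, $\widehat H_{T,\xi}$ is detected on the abelian subgroups of $T$.

The $p$-central group $T$ has a non-zero class which vanishes on all proper subgroups \cite{ak}. This class is non-zero in $\widehat H_{T,\xi}$, because $H_T$ is Cohen--Macaulay with irreducible spectrum. Hence $T$ is abelian.

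In case (ii) of Theorem \ref{main}, every $C_S(z)$ with $z\in\Omega\setminus C$ centralizes a maximal elementary abelian subgroup of $G$, and so is abelian. This contradicts Proposition \ref{abel}. Hence (i) holds for every $U$, and Swan's formula follows.
\end{proof}

\section{Complete intersections}\label{ci}

In this section $p$ is any odd prime. A connected graded commutative algebra is a \emph{complete intersection} if it is the quotient of a finitely generated free graded commutative algebra by a homogeneous regular sequence.

Let $H$ be graded commutative, and let $J$ be the ideal generated by its odd elements. Call $H$ \emph{odd regular of rank $n$} if $J/J^2$ is a free $H/J$-module of rank $n$ and the map $\Lambda(J/J^2)\to\gr_JH$ is an isomorphism.

Complete intersections are odd regular and Cohen--Macaulay. Indeed, these properties hold for free algebras. If $H$ is odd regular and $f$ is an even non-zero divisor, then $f$ is a non-zero divisor on $J^n\cong H/J$, and so on $\gr_JH$. Hence $H/(f)$ is again odd regular.

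Odd regularity passes to completions, and for a connected graded algebra it can be tested on the completion at the origin. So Lemma \ref{slice} gives:
\begin{equation}\label{inherit}
\text{if $H^*(G)$ is odd regular of rank $n$, then so is $H^*(C_G(U))$.}
\end{equation}
If $H^*(G)$ is odd regular of rank $n$, then $\dim H^1(G)\leq n$ and $\Lambda(H^1(G))\to H^*(G)$ is injective.

A $p$-group $K$ is \emph{powerful} if $[K,K]\leq K^p$. It has the \emph{$\Omega$-extension property} if $K\cong K'/\Omega_1(K')$ for some $p$-central $K'$. We use three known results; see \cite{bp,sy,we}.
\begin{itemize}
\item[(1)] $K$ is powerful if and only if $\Lambda^2H^1(K)\to H^2(K)$ is injective.
\item[(2)] A $p$-central $K$ has the $\Omega$-extension property if and only if restriction maps $H^2(K)$ onto $H^2(\Omega_1K)/\Lambda^2H^1(\Omega_1K)$.
\item[(3)] If $K$ is powerful of rank $d$ and has the $\Omega$-extension property, then $H^*(K)$ is free graded commutative on $d$ generators of degree $1$ and $d$ generators of degree $2$.
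\end{itemize}

\begin{thm}\label{cip}
For a finite $p$-group $S$, with $p$ odd, the following are equivalent.
\begin{itemize}
\item[(i)] $H^*(S)$ is a complete intersection.
\item[(ii)] $H^*(S)$ is odd regular.
\item[(iii)] $S$ is powerful and has the $\Omega$-extension property.
\end{itemize}
\end{thm}

\begin{proof}
Only (ii)$\Rightarrow$(iii) remains to be shown. Let $n$ be the rank in (ii). By (1), $S$ is powerful.

Suppose first that $S$ is $p$-central, and put $E=\Omega_1(S)$ and $\bar S=S/E$. The group $\bar S$ is powerful and has the $\Omega$-extension property, so (2) and (3) apply to it. In the spectral sequence of $E\to S\to\bar S$, the composite
$$H^1(E)\xrightarrow{\ d_2\ }H^2(\bar S)\longrightarrow H^2(\Omega_1\bar S)/\Lambda^2H^1(\Omega_1\bar S)$$
is dual to the injective $p$-th power map of (b). Therefore $H^2(\bar S)=\Lambda^2H^1(\bar S)+\operatorname{im}d_2$, and $E_3^{3,0}$ is spanned by the image of $\Lambda^3H^1(\bar S)$. This space injects into $H^3(S)$, so no differential $d_3$ hits $E_3^{3,0}$. The transgressive classes $\beta H^1(E)$ thus survive. By (2), $S$ has the $\Omega$-extension property.

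In general, let $E$ be a maximal elementary abelian subgroup and put $K=C_S(E)$. By \eqref{inherit} and the first case, $H^*(K)$ is as in (3), and $E$ has rank $n$. No subgroup of a powerful group needs more generators than the group itself \cite[Theorem 2.9]{ddms}. So $\dim H^1(S)=n$, and $H^1(S)$ generates the ideal $J$ of $H^*(S)$.

Apply Lemma \ref{slice} at a generic point of $V_E$. It shows that the image of $H^1(S)$ generates the corresponding ideal in a completion of $H_K$. Hence $H^1(S)\to H^1(K)$ is surjective. Both spaces have dimension $n$, so the map is injective. Therefore $K=S$, and the first case applies.
\end{proof}

\begin{thm}\label{mainci}
Let $p\geq5$, and suppose that $H^*(G)$ is a complete intersection. Then $G$ satisfies Swan's formula, and the Sylow subgroups of $C_G(E)$ are powerful and have the $\Omega$-extension property. If $H^*(G)$ is free graded commutative, then $\fp[E]^W$ is a polynomial algebra and $W$ is generated by reflections of order prime to $p$.
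\end{thm}

\begin{proof}
If $C_G(U)$ is $p$-nilpotent, then \eqref{inherit} and Theorem \ref{cip} apply to its Sylow subgroup, which is therefore $p$-central. This excludes case (ii) of Theorem \ref{main}, so Swan's formula holds. The same argument with $U=E$ describes the Sylow subgroups of $C_G(E)$.

Now let $H^*(G)$ be free graded commutative. Modulo nilpotents it is a polynomial algebra $B$, and restriction gives a finite extension $B\subseteq\fp[E]^W$. By (2) and (3), $H^*(C_G(E))$ modulo nilpotents is $\fp[E]$. So Lemma \ref{slice} shows that $V_E\to\operatorname{Spec}B$ is \'etale at the generic points of $V_E$. Its fibres there are the $W$-orbits. Hence $B$ and $\fp[E]^W$ have the same field of fractions, and they are equal because $B$ is normal. By Serre's theorem \cite{se}, $W$ is generated by pseudoreflections. By (S2), these have order prime to $p$.
\end{proof}

\end{document}
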